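# A short proof of the Carneiro–Gonçalves extremal theorem by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro and Gonçalves found the optimal one-sided approximations of exponential type, in de Branges metrics, to a class of truncated and odd Laplace transforms. Their construction rests on the Hirschman–Widder theory of frequency functions. We prove their theorem at full strength without that theory. One integration by parts shows that the Abel means of $[0,1]$-valued functions are closed under division with remainder by a real linear factor. We iterate this and pass to a limit.

## 1. Introduction

### The theorem

For an entire function $F$, write $F^*(z)=\overline{F(\bar z)}$, and call $F$ *real* if $F=F^*$. We say that $F$ has *type at most* $\sigma$ if $F(z)=O(e^{(\sigma+\varepsilon)|z|})$ for every $\varepsilon>0$. An analytic function $F$ on the upper half-plane $\mathbb C^+$ has *bounded type* if it is a quotient of bounded analytic functions. Its *mean type* is then $v(F)=\limsup_{y\to\infty}y^{-1}\log|F(iy)|$.

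Throughout, $E$ is an entire function of bounded type in $\mathbb C^+$ such that
$$|E^*(z)|<|E(z)|\quad(z\in\mathbb C^+),\qquad E(0)\neq0 .$$
It has finite exponential type (see §3), which we denote by $\tau$. Put
$$I(F)=\int_{\mathbb R}F(x)\,|E(x)|^{-2}\,dx .$$

The de Branges space $\mathcal H(E)$ consists of the entire functions $U$ with $\|U\|^2=I(|U|^2)<\infty$ for which $U/E$ and $U^*/E$ have bounded type and nonpositive mean type. It is a Hilbert space with a reproducing kernel $K$ [2, Theorem 19]. In particular,
$$U(0)=\langle U,K(0,\cdot)\rangle,\qquad K(0,z)=\frac{E^*(z)E(0)-E(z)\overline{E(0)}}{2\pi i z}. \tag{1}$$

Let $\mu$ be a locally finite signed Borel measure supported in $[-2\tau,\infty)$. Assume that its distribution function $m(t)=\mu((-\infty,t])$ satisfies
$$0\le m\le 1,\qquad \lim_{y\to\infty}\frac1y\int_{-\infty}^y m(t)\,dt=1. \tag{2}$$
Define $f(x)=0$ for $x\le0$, and
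$$f(x)=\int_{\mathbb R}e^{-tx}\,d\mu(t)=x\int_{-2\tau}^\infty e^{-tx}m(t)\,dt\qquad(x>0).$$
The first integral may be improper at $+\infty$, and the second is obtained from it by parts. Put $\tilde f(x)=f(x)-f(-x)$.

A pair $(L,M)$ is *admissible* for $g:\mathbb R\to\mathbb R$ if $L$ and $M$ are real entire functions of type at most $2\tau$ with $L\le g\le M$ on $\mathbb R$.

**Theorem** (Carneiro–Gonçalves [3, Theorems 1 and 2]).

*(a) Every admissible pair for $f$ satisfies $I(M-L)\ge 1/K(0,0)$.*

*(b) Every admissible pair for $\tilde f$ satisfies $I(M-L)\ge 2/K(0,0)$.*

*In each case exactly one admissible pair gives equality.*

### Earlier work

For Lebesgue measure, Beurling treated the signum function (see [12]), and Graham and Vaaler [5] treated truncated and odd exponentials. Holt and Vaaler [7] brought in de Branges spaces and solved the problem there for the signum function. Carneiro and Littmann [4] treated a class of even functions.

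The only proof of the full theorem that I know is the one in [3]. Its main work is the construction of the extremal pair, which runs as follows.

1. The reciprocal of a Laguerre–Pólya function is written as the Laplace transform of a frequency function, defined by a contour integral.
2. The smoothness, sign and growth of that function and its derivatives are taken from Hirschman and Widder [6].
3. Two half-plane integrals are glued by analytic continuation, and a correction term is added.
4. The minorant and majorant inequalities are proved separately, with additional checks in low degrees.

The same theory of frequency functions underlies [4] and the later paper [9].

### What is new

The new part is the construction in §2. It replaces all four steps, that is, Lemma 4 and Propositions 5 and 6 of [3] together with the results of [6] behind them. It uses only integration by parts, the maximum principle, and the theorems of Hadamard and Montel. Both one-sided inequalities come from the fact that an average of numbers in $[0,1]$ lies in $[0,1]$. There are no cases according to the number of zeros, and one construction serves both (a) and (b).

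The lower bound in §3 is the known argument of [7] and [3]. We include it in full, with a proof of the factorization that [3] quotes. No result of [3], [4], [6] or [7] is assumed.

## 2. Division with remainder

Let $\mathcal M$ be the set of all measurable functions $\mathbb R\to[0,1]$. For $m\in\mathcal M$ and $\operatorname{Re}z\ne0$, define the *Abel mean*
$$Tm(z)=z\int_0^{\pm\infty}e^{-zt}m(t)\,dt,$$
where the sign is that of $\operatorname{Re}z$. Estimating the integral trivially gives
$$|\operatorname{Re}z|\,|Tm(z)|\le|z|. \tag{3}$$
For real $x\neq0$ of either sign, the substitution $s=xt$ gives
$$Tm(x)=\int_0^\infty m(s/x)\,e^{-s}\,ds\in[0,1]. \tag{4}$$

**Lemma 1.** *Let $P$ be a polynomial with only real zeros and $P(0)=1$. For every $m\in\mathcal M$ there are a real polynomial $Q$ and a function $n\in\mathcal M$ such that*
$$Tm(z)=Q(z)+P(z)\,Tn(z)\qquad(\operatorname{Re}z\ne0).$$

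*Proof.* First let $P(z)=1-z/\xi$, with $\xi$ real and nonzero. Put
$$n(t)=\int_0^\infty m(t+s/\xi)\,e^{-s}\,ds=\xi e^{\xi t}\int_t^{\pm\infty}e^{-\xi u}m(u)\,du,$$
where the sign is that of $\xi$. The first expression shows that $n\in\mathcal M$. The second shows that $n$ is locally absolutely continuous and that $m=n-n'/\xi$ almost everywhere. Integrating the term with $n'$ by parts, we get
$$Tm(z)=Tn(z)-\frac z\xi\bigl(Tn(z)-n(0)\bigr)=\frac{n(0)}{\xi}\,z+\Bigl(1-\frac z\xi\Bigr)Tn(z). \tag{5}$$
A general $P$ is a product of such factors. Apply (5) to $m$ with the first factor, then to $n$ with the second, and so on. ∎

**Lemma 2.** *Let $k$ be a real entire function of type at most $\tau$, with only real zeros and $k(0)=1$. For every $m\in\mathcal M$ there is a real entire function $Q$ of type at most $2\tau$ such that*
$$Q\le Tm\le Q+k^2\quad\text{on }\mathbb R\setminus\{0\}.$$

*Proof.* By Hadamard's theorem, $k(z)=e^{k'(0)z}\prod_\xi(1-z/\xi)e^{z/\xi}$, where the product over the zeros may be finite or empty. Truncate the product, and replace the resulting exponential factor $e^{cz}$, $c\in\mathbb R$, by $(1+cz/N)^N$ with $N$ large. This gives real polynomials $p_j$, with only real zeros and $p_j(0)=1$, that converge to $k$ locally uniformly.

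By Lemma 1, $Tm=Q_j+p_j^2\,Tn_j$ with $Q_j$ a real polynomial and $n_j\in\mathcal M$. Hence (4) and (3) give
$$Q_j\le Tm\le Q_j+p_j^2\quad\text{on }\mathbb R\setminus\{0\}, \tag{6}$$
$$|\operatorname{Re}z|\,|Q_j(z)|\le|z|\bigl(1+|p_j(z)|^2\bigr)\quad\text{on }\mathbb C. \tag{7}$$

To remove the factor $|\operatorname{Re}z|$, fix $w\in\mathbb C$ and note that
$$1+2\zeta\operatorname{Re}w+\zeta^2=2\zeta\operatorname{Re}(w+\zeta)\qquad\text{when }|\zeta|=1 .$$
Apply the maximum principle on the unit disc to $\zeta\mapsto(1+2\zeta\operatorname{Re}w+\zeta^2)\,Q_j(w+\zeta)$. Its value at $0$ is $Q_j(w)$, so (7) yields
$$|Q_j(w)|\le 2(|w|+1)\Bigl(1+\max_{|z-w|=1}|p_j(z)|^2\Bigr). \tag{8}$$

Thus the $Q_j$ are locally uniformly bounded. By Montel's theorem, a subsequence converges locally uniformly to a real entire function $Q$. In the limit, (6) gives the required inequalities. Also (8) holds with $Q,k$ in place of $Q_j,p_j$, so $Q$ has type at most $2\tau$. ∎

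## 3. The lower bound

We use two classical facts about functions that are not identically zero. They are in [2, Chapter 1] and [11, Chapter 6].

* **Nevanlinna theory.** An analytic function $F$ on $\mathbb C^+$ has bounded type if and only if $\log|F|$ has a positive harmonic majorant. Its zeros are then those of a Blaschke product, and Blaschke products have mean type $0$. Mean types add under products and subtract under analytic quotients.
* **Krein's theorem** [8]. For entire $F$, both $F$ and $F^*$ have bounded type in $\mathbb C^+$ if and only if $F$ has finite exponential type and $\int_{\mathbb R}(1+x^2)^{-1}\log^+|F(x)|\,dx<\infty$. The exponential type is then $\max\{v(F),v(F^*)\}$.

Since $|E^*|<|E|$ on $\mathbb C^+$, Krein's theorem applies to $E$. So $\tau=v(E)$, and the logarithmic integral of $E$ is finite.

By (1), $K(0,\cdot)$ is a real entire function of type at most $\tau$. It has no zeros off the real line, because $|E^*|\ne|E|$ there and $E(0)\neq0$. In particular $K(0,0)=\|K(0,\cdot)\|^2>0$. From now on let
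$$k(z)=K(0,z)/K(0,0).$$
This function satisfies the hypotheses of Lemma 2, and $I(k^2)=\|k\|^2=1/K(0,0)$.

**Lemma 3.** *Let $F$ be entire of type at most $2\tau$, with $F\ge0$ on $\mathbb R$ and $F(0)\ge1$. Then $I(F)\ge1/K(0,0)$, with equality only for $F=k^2$.*

*Proof.* We may assume that $I(F)<\infty$. Almost everywhere on $\mathbb R$ we have $\log^+F\le F|E|^{-2}+2\log^+|E|$. By Krein's theorem, $F$ has bounded type and $v(F)\le2\tau$.

Let $b$ be the Blaschke product of the zeros of $F$ in $\mathbb C^+$. These zeros have no finite accumulation point, so $b$ is meromorphic on $\mathbb C$, with $b^*=1/b$. The function $F/b$ is entire and all its zeros have even order. Indeed, the zeros of $F=F^*$ above the real axis are removed, those below it are doubled, and those on it have even order because $F\ge0$.

So $F/b=U^2$ with $U$ entire, and $|U|^2=F$ on $\mathbb R$. The functions
$$(U/E)^2=F/(bE^2),\qquad (U^*/E)^2=Fb/E^2$$
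have bounded type and mean type $v(F)-2\tau\le0$. By the harmonic majorant criterion, $U/E$ and $U^*/E$ also have bounded type, with half this mean type. Hence $U\in\mathcal H(E)$ and $\|U\|^2=I(F)$.

By (1) and the Cauchy–Schwarz inequality,
$$1\le F(0)=|U(0)|^2\le\|U\|^2K(0,0)=I(F)\,K(0,0).$$
Equality throughout forces $U=ck$ with $|c|=1$, and so $F=k^2$. ∎

## 4. Proof of the theorem

In case (a) let $g=f$. In case (b) let $g=(1+\tilde f)/2$. The map $(L,M)\mapsto\bigl(\frac{1+L}2,\frac{1+M}2\bigr)$ is a bijection from the admissible pairs for $\tilde f$ to those for $(1+\tilde f)/2$, and it halves $I(M-L)$. So in both cases we must show that the minimum of $I(M-L)$ over admissible pairs for $g$ is $1/K(0,0)$, attained exactly once.

**The form of $g$.** We claim that there are a real entire function $H_0$ of type at most $2\tau$ and a function $m_0\in\mathcal M$ such that
$$g=H_0+Tm_0\ \text{ on }\mathbb R\setminus\{0\},\qquad 0=g(0^-)\le g(0)\le g(0^+)=1. \tag{9}$$

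Let $m$ be the distribution function of $\mu$, and put $H(z)=z\int_{-2\tau}^0e^{-zt}m(t)\,dt$. This is real entire of type at most $2\tau$. For $x>0$ we have $H(x)+Tm(x)=f(x)$ by definition. For $x<0$ we have $H(x)+Tm(x)=0=f(x)$, since $m$ vanishes on $(-\infty,-2\tau)$.

By (2), the average $a(y)=y^{-1}\int_0^ym(t)\,dt$ lies in $[0,1]$ and tends to $1$ as $y\to\infty$. Integration by parts and dominated convergence give
$$Tm(x)=\int_0^\infty a(s/x)\,s\,e^{-s}\,ds\longrightarrow1\qquad(x\to0^+).$$
Since $H(0)=0$, it follows that $f(0^+)=1$. This proves (9) in case (a), with $H_0=H$ and $m_0=m$. By (4), it then holds in case (b) with
$$H_0(z)=\frac{H(z)-H(-z)}2,\qquad m_0(t)=\frac{1+m(t)-m(-t)}2 .$$

**Lower bound.** If $(L,M)$ is admissible for $g$, then (9) and continuity give $L(0)\le0$ and $M(0)\ge1$. By Lemma 3, $I(M-L)\ge1/K(0,0)$, and equality forces $M-L=k^2$.

**Existence.** Let $Q$ be the function that Lemma 2 gives for $k$ and $m_0$. Put
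$$L_0=H_0+Q,\qquad M_0=L_0+k^2 .$$
These are real entire of type at most $2\tau$, and $L_0\le g\le M_0$ away from $0$. By (9) and continuity, the inequalities also hold at $0$. Finally, $I(M_0-L_0)=I(k^2)=1/K(0,0)$.

**Uniqueness.** Suppose that $(L,M)$ also attains the bound. The pairs $(L,M_0)$ and $(L_0,M)$ are admissible, and
$$I(M_0-L)+I(M-L_0)=I(M-L)+I(M_0-L_0)=2/K(0,0).$$
So both of them attain the bound, which forces $M_0-L=M-L_0=k^2$. Hence $L=L_0$ and $M=M_0$. ∎

## 5. Remarks

**Scope.** The last three steps use only (9). They therefore apply to every function of that form, with $m_0$ merely measurable. The extremal functions interpolate $g$ at the zeros of $k$, because $0\le g-L_0\le k^2$. Our construction gives them as limits rather than by the integral formulas of [3]; by uniqueness they are the same functions. We do not treat the periodic analogues in [3, §4].

**Sources of the ideas.** Lemma 1 is Newton's interpolation scheme, together with the observation that the remainder factor stays in the class $T\mathcal M$. Obtaining one-sided polynomial approximations from double nodes goes back to Markov and Stieltjes; see also [1]. The averaging $m\mapsto n$ is convolution with a one-sided exponential, the building block of the kernels of Schoenberg and of Hirschman and Widder [6]. The multiplier that leads to (8) is a variant of the Carleman factor used by Newman [10]. The factorization in Lemma 3 is essentially Akhiezer's extension of the Fejér–Riesz theorem, in the form of [7, Theorem 15].
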